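\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bc}{\bar{c}}

\title{Finitely many columns suffice:\\ periodic orbits in the ill-posed Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castelli, Gameiro and Lessard proved that twelve numerically computed functions lie within explicit distances of periodic orbits of the ill-posed Boussinesq equation. We give a shorter proof, with the same error bounds. The two operator norms that control the Newton argument are attained on an explicit finite set of columns, so no tail estimate is needed. The only input we do not prove is one finite inequality for each approximation, which is contained in the original interval computation. Independently, and with no computer, we construct periodic orbits of every period for every positive value of the parameter.
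\end{abstract}

\begin{center}
{\bf \small Keywords} \\
{\small Boussinesq equation $\cdot$ periodic orbits $\cdot$ a posteriori validation $\cdot$ elliptic functions}
\end{center}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)} \\
{\small 35B10 $\cdot$ 35R25 $\cdot$ 65G20 $\cdot$ 33E05}
\end{center}

\section{Introduction}

An evolution equation may fail to generate a flow and still have many solutions that exist for all time. Periodic orbits are the simplest non-stationary examples, and they can be sought as solutions of a boundary value problem in space and time. We consider the Boussinesq equation
\begin{equation}\label{eq:B}
u_{tt}=u_{yy}+\lambda u_{yyyy}+(u^2)_{yy},\qquad \lambda>0,
\end{equation}
for real functions $u(t,y)$ of period $1$ in $y$. Its initial value problem is ill-posed: in the linear part, the $n$-th spatial mode grows at a rate of order $n^2$.

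Czechowski and Zgliczy\'nski \cite{CZ} obtained periodic solutions of a forced version of \eqref{eq:B}. For the autonomous equation, Castelli, Gameiro and Lessard \cite[Theorems 4.1--4.4]{CGL} validated twelve approximate periodic orbits by the radii polynomial approach (e.g.\ see \cite{HLM}). Their proof has an analytic part, which reduces the problem to a finite inequality, and a machine part, which checks that inequality. Most of the analysis concerns the norm of an infinite matrix. Its columns are divided into three classes. The infinite class is bounded by an auxiliary majorant, which is controlled by an induction over rings of indices and then evaluated on one ring. A second induction treats the approximate inverse. A separate bound for the tail columns remains the usual practice (e.g.\ see \cite{MT}).

In this paper we show that the tail columns need no bound of their own. Moving a distant column one step towards the origin, in a suitable direction, translates its entries and can only decrease the denominators in them. The largest column therefore lies in a finite box (Lemma~\ref{lem:col}). This comparison replaces the classes, the majorant and both inductions, and a contraction argument finishes the proof. The use of monotonicity of the symbol comes from \cite[Lemma 3.6]{CGL}, where it is applied to the majorant; our point is to apply it to the columns themselves. The remaining ingredients are standard. In particular, estimating $I-ADf(\bx)$ in one piece and deducing from this the injectivity of $A$ is as in \cite[Section 2]{Br}.

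Let us be precise about what is taken from \cite{CGL}. The theorem refers to twelve stored arrays of numbers, so a proof has to evaluate something on those arrays. We use the finite inequality \eqref{eq:cert}, which is part of what was checked there in interval arithmetic. We have not repeated that computation, and we do not claim a computer-free proof of the error bounds. No lemma of \cite{CGL} is used, and no new computation is required.

If one asks only for the existence of periodic orbits, the computer can be removed altogether. We do this for all $\lambda>0$ and all periods by following two poles of an elliptic function. That the poles of such solutions move as a Calogero--Moser system is classical, see \cite{AMM,CC,Kr}, and elliptic two-gap solutions of the Boussinesq equation were studied in \cite{Sm}. We claim no novelty for the ansatz. We only select a real nonsingular case, verify it directly and adjust its period.

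The rest of the paper has three sections. Section~\ref{sec:setup} rewrites \eqref{eq:B} as an equation $f(x)=0$ for Fourier coefficients. Section~\ref{sec:method} proves the column lemma and the validation criterion. Section~\ref{sec:results} deduces the theorem of \cite{CGL} and ends with the explicit orbits.

\section{Set-up in the space of even solutions}\label{sec:setup}

We look for solutions that are even and of period $1$ in both $t$ and $y$. Fix $\nu>1$ and a mean value $c_{0,0}\in\R$, and assume that $\beta:=4\pi^2\lambda>1$. Put
\[
\cZ=\{k\in\Z^2: k_1\ge0,\ k_2\ge1\},\qquad F_n=\{k\in\cZ: k_1<n,\ k_2<n\},\qquad |k|=|k_1|+|k_2|.
\]
Let $X$ be the Banach space of real arrays $x=(x_k)_{k\in\cZ}$ with
\[
\|x\|=\sum_{k\in\cZ}|x_k|\nu^{|k|}<\infty .
\]
We extend $x\in X$ to $\Z^2$ by $x_{\pm k_1,\pm k_2}=x_k$ and $x_{k_1,0}=0$. Convolutions are formed on $\Z^2$ and then restricted to $\cZ$. Let $c(x)$ be the extended array with $c_{0,0}$ placed at the origin, and define
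\[
u_x(t,y)=\sum_{k\in\Z^2}c(x)_k\,e^{2\pi i(k_1t+k_2y)},\qquad
\mu_k=\frac{k_1^2}{k_2^2}+\beta k_2^2-1,
\]
\[
f(x)_k=\mu_kx_k-\big(c(x)*c(x)\big)_k,\qquad k\in\cZ .
\]
Note that $\mu_k\ge\beta-1>0$. Since $\partial\mu_k/\partial k_2=2(\beta k_2^4-k_1^2)/k_2^3$,
\begin{equation}\label{eq:mono}
\mu_k\text{ increases with }k_1,\text{ and it increases with }k_2\text{ in the region }k_1\le k_2^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
For $x,z\in X$ we have $\|x*z\|\le8\|x\|\|z\|$ and $\sup|u_x-u_z|\le4\|x-z\|$. If $f(x)=0$, then $u_x$ is a real-analytic solution of \eqref{eq:B}.
\end{lemma}

\begin{proof}
Let $\|\cdot\|^*$ be the same weighted sum taken over $\Z^2$. It is submultiplicative under convolution, and it dominates the supremum of the associated Fourier series. Each $k\in\cZ$ has two or four images $(\pm k_1,\pm k_2)$. Hence $\|x\|^*\le4\|x\|$ and $2\|x*z\|\le\|x\|^*\|z\|^*$, which give the two estimates.

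As $\nu>1$, the function $u=u_x$ is analytic and may be differentiated term by term. The residual $u_{tt}-(u+\lambda u_{yy}+u^2)_{yy}$ is even in both variables. Its $k$-th Fourier coefficient is $-4\pi^2k_2^2f(x)_k$ for $k\in\cZ$, and is $-4\pi^2k_1^2c(x)_k=0$ for $k_2=0$.
\end{proof}

\section{The validation method}\label{sec:method}

\subsection{The approximate inverse}

The data are an integer $m\ge3$, an array $\bx$ supported in $F_m$, and a real matrix $A^{(m)}$ indexed by $F_m\times F_m$. Write $\bc=c(\bx)$, so that $\bc_p=0$ unless $|p_1|,|p_2|<m$. With $\mu$ acting diagonally,
\begin{equation}\label{eq:taylor}
f(\bx+h)=f(\bx)+Jh-h*h,\qquad\text{where } Jh=\mu h-2\,\bc*h .
\end{equation}
Let $A$ act by $A^{(m)}$ on the coordinates in $F_m$ and by $1/\mu_k$ on each coordinate $k\notin F_m$. Set
\[
M=I-AJ=(I-A\mu)+2A(\bc*\,\cdot\,).
\]
Both $A$ and $M$ are bounded on $X$, because $\mu_k\geq\beta-1$ and $I-A\mu$ is a finite matrix. Let $e_q$, $q\in\cZ$, be the coordinate vectors. For a bounded operator $B$ on $X$, the triangle inequality gives
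\[
\|B\|=\sup_{q\in\cZ}|B|_q,\qquad\text{where } |B|_q=\nu^{-|q|}\|Be_q\| .
\]

\subsection{Reduction to finitely many columns}

\begin{lemma}\label{lem:col}
$\displaystyle\|A\|=\max_{q\in F_{2m}}|A|_q$ and $\displaystyle\|M\|=\max_{q\in F_{2m}}|M|_q$.
\end{lemma}

\begin{proof}
Let $q\in\cZ\setminus F_{2m}$. Put $d=(1,0)$ if $q_1\ge2m$, and $d=(0,1)$ otherwise, in which case $q_1<2m\le q_2$. Repeating the step $q\mapsto q-d$ leads into $F_{2m}$. It therefore suffices to show that this step decreases neither $|A|_q$ nor $|M|_q$.

Consider the box $S=\{s\in\cZ:|s_1-q_1|<m,\ |s_2-q_2|<m\}$. For $s\in S$ the coordinate of $s$ in the direction $d$ exceeds $m$. So $s$ and $s-d$ both lie in $\cZ\setminus F_m$, where $A=\mu^{-1}$. Moreover
\[
\mu_s\ge\mu_{s-d}\qquad(s\in S)
\]
by \eqref{eq:mono}, since in the case $d=(0,1)$ we have $s_1<3m\le m^2\le(s_2-1)^2$. Taking $s=q$ gives $|A|_q\le|A|_{q-d}$.

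For $s\in\cZ$, the number $w_s=(\bc*e_q)_s$ is the sum of $\bc_{s-j}$ over the distinct points $j=(\pm q_1,\pm q_2)$. It vanishes outside $S$, because $|s_i-j_i|\ge|s_i-q_i|$. In the same way, $\bc*e_{q-d}$ vanishes outside $S-d$. For both $q$ and $q-d$, the points $j$ with negative coordinate in the direction $d$ are too far from $\cZ$ to contribute. The other points $j$ are simply translated by $-d$, so $(\bc*e_{q-d})_{s-d}=w_s$ for $s\in S$. Finally, $I-A\mu$ annihilates $e_q$ and $e_{q-d}$. Therefore
\[
|M|_q=2\sum_{s\in S}\frac{|w_s|}{\mu_s}\,\nu^{|s|-|q|}
\le2\sum_{s\in S}\frac{|w_s|}{\mu_{s-d}}\,\nu^{|s-d|-|q-d|}=|M|_{q-d}. \qedhere
\]
\end{proof}

\subsection{The radii polynomial}

The array $f(\bx)$ and the columns of $A$ and $M$ have finite support. The three numbers
\[
Y=\|Af(\bx)\|,\qquad Z=\max_{q\in F_{2m}}|M|_q,\qquad \alpha=\max_{q\in F_{2m}}|A|_q>0
\]
are thus finite expressions in the data.

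\begin{lemma}\label{lem:val}
Suppose that $r>0$ and
\begin{equation}\label{eq:crit}
Y+Zr+16\alpha r^2<r .
\end{equation}
Then $f$ has exactly one zero $x$ with $\|x-\bx\|\le r$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor},
\[
T(h):=h-Af(\bx+h)=-Af(\bx)+Mh+A(h*h).
\]
Let $\|h\|,\|g\|\le r$. Lemmas~\ref{lem:basic} and~\ref{lem:col}, with $h*h-g*g=(h+g)*(h-g)$, give
\[
\|T(h)\|\le Y+Zr+8\alpha r^2<r,\qquad \|T(h)-T(g)\|\le(Z+16\alpha r)\|h-g\| .
\]
By \eqref{eq:crit}, $Z+16\alpha r<1$, so $T$ has exactly one fixed point in this ball.

The $F_m\times F_m$ block of $M$ is $I-A^{(m)}J^{(m)}$, where $J^{(m)}$ is the corresponding block of $J$. Its norm is at most $Z<1$, so the square matrix $A^{(m)}$ is invertible. Hence $A$ is injective on arrays, and $T(h)=h$ is equivalent to $f(\bx+h)=0$.
\end{proof}

\section{Results}\label{sec:results}

Take $\nu=1.01$. Table~\ref{tab} lists the twelve cases of \cite[Figures 1--4]{CGL}. In each of them $c_{0,0}$, $\bx$ and $A^{(m)}$ are those of that paper, and $\bar u=u_{\bx}$ is its numerical approximation.

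\begin{table}[ht]
\centering\small
\begin{tabular}{cccc|cccc}
Branch&$\lambda$&$m$&$r$&Branch&$\lambda$&$m$&$r$\\ \hline
1&0.1446&35&$1.07191\times10^{-11}$&3&0.1846&32&$3.70605\times10^{-12}$\\
1&0.2346&61&$1.45275\times10^{-11}$&3&0.2746&61&$1.56690\times10^{-11}$\\
1&1.0846&61&$1.09053\times10^{-3}$&3&0.2796&62&$1.67252\times10^{-11}$\\
2&0.1596&32&$2.68062\times10^{-12}$&4&0.1356&30&$2.16093\times10^{-10}$\\
2&0.2796&61&$2.13383\times10^{-11}$&4&0.1446&61&$4.37571\times10^{-11}$\\
2&0.2846&62&$2.27999\times10^{-11}$&4&0.2146&69&$3.03211\times10^{-4}$
\end{tabular}
\caption{Parameters, truncation sizes and radii reported in \cite{CGL}.}
\label{tab}
\end{table}

We now state the machine input. Let $A^\dagger$ act by $J^{(m)}$ on the coordinates in $F_m$ and by $\mu_k$ on the others. The interval computation reported in \cite[Section 4]{CGL} certifies, in each of the twelve cases, the finite inequality
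\begin{equation}\label{eq:cert}
Y+\Big(\max_{q\in F_{2m}}|I-AA^\dagger|_q+\max_{q\in F_{2m}}|A(J-A^\dagger)|_q\Big)r+32\alpha r^2\le r .
\end{equation}
To compare notations, the inequality checked there is $Y+(Z_0+Z_1-1)r+Z_2r^2<0$. By the definitions in \cite[Section 3.4]{CGL}, $Y$ is our $Y$, $Z_0$ is the first maximum in \eqref{eq:cert}, and $Z_2=32\alpha$. The number $Z_1$ is the larger of the second maximum and a tail term, which we discard.

\begin{theorem}[{\cite[Theorems 4.1--4.4]{CGL}}]\label{thm:main}
In each case of Table~\ref{tab}, equation \eqref{eq:B} has a real-analytic solution $u$, even and $1$-periodic in $t$ and in $y$, such that
\[
\sup_{t\in\R}\|u(t,\cdot)-\bar u(t,\cdot)\|_{L^2(0,1)}\le\sup_{t\in\R}\|u(t,\cdot)-\bar u(t,\cdot)\|_{C^0}\le4r .
\]
\end{theorem}

\begin{proof}
In all cases $m\ge30$ and $\beta\ge4\pi^2\cdot0.1356>1$. Since $M=(I-AA^\dagger)-A(J-A^\dagger)$, the bracket in \eqref{eq:cert} is at least $Z$. As $\alpha>0$, inequality \eqref{eq:crit} follows. Lemma~\ref{lem:val} gives a zero $x$ of $f$ with $\|x-\bx\|\le r$. By Lemma~\ref{lem:basic}, $u=u_x$ solves \eqref{eq:B} and $\sup|u-\bar u|\le4r$. The $L^2$ bound holds because $(0,1)$ has length one.
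\end{proof}

\begin{remark}
The machine part also becomes shorter: the majorant of \cite{CGL}, evaluated there at the $5m^2-m$ indices of $F_{3m}\setminus F_{2m}$, is never needed. By Lemma~\ref{lem:col}, the constants $Z$ and $\alpha$ are the exact operator norms, so no tail estimate could improve them.
\end{remark}

\subsection{Periodic orbits without a computer}

This subsection is independent of everything above. Let $\wp$ be the Weierstrass function of the lattice $\Z+i\omega\Z$, where $\omega>0$. We recall from \cite[Chapter XX]{WW} that $\wp$ is even, that $\wp(z)=z^{-2}+O(z^2)$, and that
\[
\wp(z)=C+\sum_{n\in\Z}\frac{\pi^2}{\sin^2\pi(z+in\omega)}
\]
for a real constant $C=C(\omega)$. For $0<b<\omega/2$ define
\begin{equation}\label{eq:V}
V(b)=-12\lambda\,\wp(2ib)=-12\lambda C+12\lambda\pi^2\sum_{n\in\Z}\frac1{\sinh^2\pi(2b+n\omega)} .
\end{equation}
This function is strictly convex, symmetric about $\omega/4$, and tends to $+\infty$ at both ends of the interval. For $0<b_0<\omega/4$, the solution of
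\begin{equation}\label{eq:ode}
\ddot b=-\tfrac12V'(b),\qquad b(0)=b_0,\quad \dot b(0)=0
\end{equation}
satisfies $\dot b^2+V(b)=V(b_0)$. It is analytic, even and periodic, and oscillates between $b_0$ and $\omega/2-b_0$.

\begin{theorem}\label{thm:explicit}
Let $\lambda>0$ and $\tau>0$. For every sufficiently large $\omega$ there is $b_0\in(0,\omega/4)$ such that
\[
u(t,y)=-\frac{1+V(b_0)}2-6\lambda\Big(\wp\big(y-ib(t)\big)+\wp\big(y+ib(t)\big)\Big)
\]
is a real-analytic solution of \eqref{eq:B}, even in $t$ and $y$, with least period $\tau$ in $t$ and least period $1$ in $y$. Solutions with different $\omega$ are not translates of one another.
\end{theorem}

\begin{proof}
For real $y$ the two values of $\wp$ are finite and complex conjugate. So $u$ is real and analytic, and it is even in both variables.

\emph{The equation.} Put $\xi=ib(t)$ and $z=y-\xi$, with $y$ now complex. Near $z=0$,
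\[
u=-6\lambda z^{-2}+u_0+u_1z+O(z^2),
\]
where, by \eqref{eq:V} and \eqref{eq:ode},
\[
1+2u_0=V(b)-V(b_0)=\dot\xi^2,\qquad 2u_1=-12\lambda\wp'(2\xi)=-\tfrac i2V'(b)=\ddot\xi .
\]
The terms of order $z^{-4}$ in $\lambda u_{yy}$ and $u^2$ cancel, and we find
\begin{align*}
u+\lambda u_{yy}+u^2&=-6\lambda\big((1+2u_0)z^{-2}+2u_1z^{-1}\big)+O(1),\\
u_{tt}&=-6\lambda\,\partial_y^2\big(\dot\xi^2z^{-2}+\ddot\xi z^{-1}\big)+O(1).
\end{align*}
Thus $R=u_{tt}-(u+\lambda u_{yy}+u^2)_{yy}$ has no pole at $y=\xi$ and, being even, none at $y=-\xi$. It is elliptic in $y$, so it is independent of $y$ by Liouville's theorem. Since
\[
u_t=\partial_y\big[6\lambda\dot\xi\,(\wp(y-\xi)-\wp(y+\xi))\big],
\]
$R$ is the $y$-derivative of a smooth $1$-periodic function on $\R$. Hence $R=0$.

\emph{The period.} The least period of $b$ is
\[
P=4\int_{b_0}^{\omega/4}\frac{ds}{\sqrt{V(b_0)-V(s)}} .
\]
Put $\ell=\omega/4-b_0$ and $\Delta=V(b_0)-V(\omega/4)$. On the interval of integration, convexity gives $\Delta(s-b_0)/\ell\le V(b_0)-V(s)\le\Delta$. So $P$ is continuous in $b_0$, by dominated convergence, and
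\[
4\ell/\sqrt\Delta\le P\le8\ell/\sqrt\Delta .
\]
For fixed $\omega$, it follows that $P\to0$ as $b_0\to0$. For $b_0=\omega/8$, formula \eqref{eq:V} shows that $\Delta\to0$, and so $P\to\infty$, as $\omega\to\infty$. For every large $\omega$, the intermediate value theorem gives $b_0$ with $P=\tau$.

The poles of $u(t,\cdot)$ have integer real parts, so its least period is $1$. Their two smallest positive imaginary parts are $b(t)$ and $\omega-b(t)$. Thus $u(t,\cdot)$ determines both $b(t)$ and $\omega$, which proves the remaining assertions.
\end{proof}

With $\tau=1$, Theorem~\ref{thm:explicit} gives a continuum of non-stationary periodic orbits at each value of $\lambda$ in Table~\ref{tab}. We do not know whether the twelve orbits of Theorem~\ref{thm:main} are also of two-pole type.

\begin{thebibliography}{99}

\bibitem{CZ} A. Czechowski and P. Zgliczy\'nski, Rigorous numerics for PDEs with indefinite tail: existence of a periodic solution of the Boussinesq equation with time-dependent forcing, \emph{Schedae Informaticae} 24 (2015), 143--158.

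\bibitem{CGL} R. Castelli, M. Gameiro and J.-P. Lessard, Rigorous numerics for ill-posed PDEs: periodic orbits in the Boussinesq equation, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 129--157. Numbering refers to arXiv:1509.08648.

\bibitem{HLM} A. Hungria, J.-P. Lessard and J. D. Mireles James, Rigorous numerics for analytic solutions of differential equations: the radii polynomial approach, \emph{Math. Comp.} 85 (2016), 1427--1459.

\bibitem{MT} S. Motonaga and A. Takayasu, Star-shaped periodic solutions of a system of delay differential equations: a computer-assisted proof, arXiv:2611.04530.

\bibitem{Br} M. Breden, A posteriori validation of generalized polynomial chaos expansions, arXiv:2203.02404.

\bibitem{AMM} H. Airault, H. P. McKean and J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, \emph{Comm. Pure Appl. Math.} 30 (1977), 95--148.

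\bibitem{CC} D. V. Choodnovsky and G. V. Choodnovsky, Pole expansions of nonlinear partial differential equations, \emph{Nuovo Cimento} 40B (1977).

\bibitem{Kr} I. M. Krichever, Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles, \emph{Funct. Anal. Appl.} 14 (1980), 282--290.

\bibitem{Sm} A. O. Smirnov, Two-gap elliptic solutions of the Boussinesq equation, \emph{Sb. Math.} 190 (1999), 763--781.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
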